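\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\wt}{wt}
\let\eps\varepsilon

\begin{document}

\title{Elements of order three in finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finitely generated group in which a random word satisfies $x^3=1$ with positive limiting probability is virtually nilpotent of class at most two. We also show that the largest possible density of solutions to $x^3=1$ in an infinite finitely generated group is exactly $2/3$. No amenability or residual finiteness is assumed.
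\end{abstract}

\maketitle

\section{Introduction}

A group satisfies the \emph{law} $x^n=1$ if the $n$th power of each of its elements is trivial. Burnside~\cite{burnside} showed that a finitely generated group satisfying $x^2=1$ or $x^3=1$ is finite. One may ask how much of this rigidity survives when a law holds only for a positive proportion of the group.

For finite and compact groups, questions of this kind have a long history. Neumann~\cite{neumann} described the finite groups in which many pairs of elements commute, and Laffey~\cite{laffey} bounded the number of solutions to $x^3=1$ in a finite $3$-group of exponent greater than $3$. L\'evai and Pyber~\cite{lp} treated profinite groups with many involutions. Soleimani Malekan, Abdollahi and Ebrahimi~\cite{sae} proved that a profinite group in which the solutions to $x^3=1$ have positive Haar measure has an open $2$-Engel subgroup.

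The study of infinite discrete groups, begun by Antol\'in, Martino and Ventura~\cite{amv}, is more recent, and here proportions are usually measured along a random walk. Tointon~\cite{tointon} showed that a finitely generated group in which two random elements commute with positive probability is virtually abelian, and Martino, Tointon, Valiunas and Ventura~\cite{mtvv} proved the analogue for nilpotence. Amir, Blachar, Gerasimova and Kozma~\cite{abgk} took up general laws, and showed in particular that a group satisfying $x^2=1$ with positive probability is virtually abelian. For large exponents the picture is very different: Goffer and Greenfeld~\cite{gg} constructed groups that satisfy a power law with probability tending to $1$ and yet contain non-abelian free subgroups.

This leaves the other law handled by Burnside. Must a finitely generated group that satisfies $x^3=1$ with positive probability be virtually nilpotent? To our knowledge, this has been open beyond the residually finite case. We answer it here, working with a form of the density that Leader, Letzter, Narayanan and Walters~\cite{llnw} used to study product-free sets in the free semigroup.

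\section{Our results}

Let $G$ be a finitely generated group, and write
\[ T=T(G)=\{z\in G: z^3=1\}. \]
An infinite group can have a large set $T$. Let $\omega$ be a primitive cube root of unity, let $H$ be the group of $3\times3$ upper unitriangular matrices over $\Z[\omega]$, and let $G_0$ be generated by $H$ and the diagonal matrix with entries $1,\omega,\omega^2$. Every element of $G_0\setminus H$ has the three distinct eigenvalues $1,\omega,\omega^2$, and therefore has order $3$. Since $H$ has index $3$, this accounts for two thirds of $G_0$. Note that $H$ is nilpotent of class $2$ and is not virtually abelian. We shall show that this example is extremal, both in its density and in its structure.

To measure subsets of $G$, fix a probability measure $\mu$ on $G$ whose support $\A$ generates $G$ as a semigroup; we do not need $\mu$ to be symmetric or finitely supported. Let $\F$ be the set of finite words over $\A$, including the empty word, and let the \emph{layer} $\F(n)$ consist of the words of length $n$. We give the word $v=a_1\cdots a_n$ the \emph{weight} $\wt(v)=\mu(a_1)\cdots\mu(a_n)$, so that each layer has total weight $1$. When $\mu$ is uniform on a finite set, this is the weighting used in~\cite{llnw}.

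The words of $\F(n)$ that represent elements of a set $Z\subset G$ have total weight $\mu^{*n}(Z)$. For a finite interval $I$ of positive integers, put
\[ \nu_I=\frac1{|I|}\sum_{n\in I}\mu^{*n}, \]
and define the \emph{upper Banach density} of $Z$ by $d^*(Z)=\limsup_{|I|\to\infty}\nu_I(Z)$. We prove the following.

\begin{theorem}\label{main}
Let $G$ be an infinite finitely generated group. Then $d^*(T)\le 2/3$. Moreover, $d^*(T)=0$ unless $G$ has a finite-index subgroup that is nilpotent of class at most $2$.
\end{theorem}

The group $G_0$ shows that neither the constant $2/3$ nor the class $2$ can be lowered.

The averaging over intervals only serves to remove periodicity. Indeed, for some $k\ge1$ we may write $\mu^{*k}=\alpha\delta_1+(1-\alpha)\mu'$, where $0<\alpha<1$ and $\mu'$ is a probability measure. Then $\mu^{*kn}$ is a binomial mixture of convolution powers of $\mu'$, so $\|\mu^{*(n+k)}-\mu^{*n}\|_1\to0$ and hence $\limsup_n\mu^{*n}(T)\le k\,d^*(T)$. Thus Theorem~\ref{main} shows that $\mu^{*n}(T)\to0$ whenever $G$ is not virtually nilpotent. If $\mu(1)>0$, we may take $k=1$, and then $\limsup_n\mu^{*n}(T)\le2/3$ for every infinite $G$.

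When $G$ is residually finite, virtual nilpotence follows quickly from known results. If $d^*(T)=\delta>0$, then at least a proportion $\delta$ of each finite quotient of $G$ satisfies $x^3=1$. The profinite completion of $G$ therefore has an open $2$-Engel subgroup by~\cite{sae}, and $2$-Engel groups are nilpotent. This argument says nothing about a group with no finite quotients.

In general, the main obstacle is that translating a set can change its density. The idea that we take from~\cite{llnw} is to sum over a long interval of layers so that the length of a prefix ceases to matter. We use this, together with a maximum principle, to find a region of $\F$ in which translations cost almost nothing. In that region, we locate sixteen elements of $T$ that force some non-trivial element of $G$ to have only finitely many conjugates.

Section~\ref{sec-proof} contains the proof of Theorem~\ref{main}, and Section~\ref{sec-conc} discusses other laws.

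\section{Proof of the main result}\label{sec-proof}

We use the same letter for a word and for the element of $G$ that it represents. We write $C(g)$ for the centraliser of $g$. By a \emph{coset} of a subgroup $H$ we mean any set of the form $gHg'$; this is a right coset of a conjugate of $H$. We fix a non-principal ultrafilter $\U$ on the positive integers.

Call a function $h\colon\F\to[0,1]$ \emph{harmonic} if $h(v)=\sum_{a\in\A}\mu(a)h(va)$ for all $v\in\F$. If $Z_1,Z_2,\dots$ are subsets of $G$ and $I_1,I_2,\dots$ are intervals with $|I_N|\to\infty$, then
\begin{equation}\label{harm}
h(v)=\lim_{N\to\U}\nu_{I_N}(v^{-1}Z_N)
\end{equation}
is harmonic, since averaging over one more letter merely shifts $I_N$ by one. Here and below, we use the fact that ultrafilter limits of uniformly bounded quantities commute with countable convex combinations.

Our first step is a maximum principle, which we prove with a first-prefix decomposition like that of~\cite{llnw}. The device of passing to a prefix of nearly maximal density also appears in the work of Illingworth, Michel and Scott~\cite{ims}.

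\begin{proposition}\label{prefix}
Let $h$ be harmonic, and let $\sigma=\sup h$. For every finite non-empty $K\subset\F$ and every $\eps>0$, there is a word $u$ with $h(u)\ge\sigma-\eps$ such that, for every $n\ge0$, the set
\[ \{y\in\F(n): h(uyk)<\sigma-\eps\text{ for some }k\in K\} \]
has weight at most $\eps$.
\end{proposition}

\begin{proof}
Let $0<\eta\le\eps$, and choose $u$ with $h(u)\ge\sigma-\eta$. Let $D=\{v\in\F:h(uv)<\sigma-\eps\}$, and let $D_\ell$ be the set of words of length $\ell$ in $D$ that have no shorter prefix in $D$. For any $n$, the sets
\[ D_0\cdot\F(n),\quad D_1\cdot\F(n-1),\quad\dots,\quad D_n\cdot\F(0) \]
are disjoint subsets of $\F(n)$, and their union contains $D\cap\F(n)$. Let $\beta$ be the weight of this union.

By harmonicity, $h(u)$ is the weighted average of $h(uv)$ over $v\in\F(n)$. For $v_0\in D_\ell$, the weighted average of $h(uv)$ over $v\in v_0\cdot\F(n-\ell)$ is $h(uv_0)<\sigma-\eps$. Hence
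\[ \sigma-\eta\le h(u)\le\beta(\sigma-\eps)+(1-\beta)\sigma, \]
and so $\beta\le\eta/\eps$. Thus $D$ has weight at most $\eta/\eps$ in every layer. For each $k\in K$, the words $y\in\F(n)$ with $yk\in D$ therefore have weight at most $\eta/(\eps\wt(k))$. Summing over $K$ and taking $\eta$ small enough completes the proof.
\end{proof}

Next, we record two ways of showing that a set is small. The second is essentially due to Tointon~\cite{tointon}.

\begin{lemma}\label{small}
The following hold.
\begin{enumerate}
\item Let $W\subset G$ be finite and non-empty. If no set of the form $uWy$ with $u,y\in G$ contains two elements of $Z$, then $d^*(Z)\le1/|W|$.
\item For every $\eps>0$ there is a $J$ such that $\nu_I(X)\le\eps$ whenever $|I|\ge J$ and $X$ is a coset of a subgroup of infinite index.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a finite non-empty $W\subset G$ and $0<\eta<1$. We claim that if $|I|$ is large enough in terms of $W$ and $\eta$, then for every $Z\subset G$ there is a $u\in G$ with
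\begin{equation}\label{translate}
\nu_I\big((uw)^{-1}Z\big)\ge\nu_I(Z)-\eta\quad\text{for all }w\in W.
\end{equation}
If not, take counterexamples $Z_N,I_N$ with $|I_N|\to\infty$, and define $h$ by~\eqref{harm}. Apply Proposition~\ref{prefix} with $n=0$ to a set of words representing $W$. This gives a $u$ such that $h(uw)\ge\sup h-\eta/2$ for all $w\in W$. Since $\sup h\ge\lim_{N\to\U}\nu_{I_N}(Z_N)$, this $u$ satisfies~\eqref{translate} for some $N$, which is a contradiction.

In (1), the sets $(uw)^{-1}Z$ with $w\in W$ are disjoint. Hence~\eqref{translate} gives $d^*(Z)\le1/|W|+\eta$ for every $\eta$.

For (2), fix a finite set that generates $G$ as a semigroup, and let $W$ be the set of products of at most $r$ of its members. Let $Z=Hg$, where $H$ has infinite index. For any $u$, there are at least $r$ distinct cosets $Huw$ with $w\in W$. Indeed, each extra factor must produce a new coset, since otherwise the cosets already obtained would be closed under multiplication by $G$. Distinct cosets $Huw$ give disjoint sets $(uw)^{-1}Z$, so~\eqref{translate} yields $\nu_I(Z)\le1/r+\eta$. As $W$ does not depend on $H$ or $g$, the result follows.
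\end{proof}

We now come to the configuration that drives the proof. The computation is in the spirit of the classical ones for groups of exponent three, but it uses only sixteen instances of the law.

\begin{lemma}\label{algebra}
Let $b,c\in G$, and let $Z=\{z\in G: z,zb,zc,zcb\in T\}$. Let $p_1',p_2',g\in G$, and put $p_i=p_i'b(p_i')^{-1}g$ for $i=1,2$. If $p_1^{-1}p_2$ does not commute with $c$, then the set
\[ \{y\in G: yp_1,\ yp_2,\ yp_1',\ yp_2'\in Z\} \]
is contained in a coset of the centraliser of a non-trivial element.
\end{lemma}

\begin{proof}
If $z,ze\in T$, then $zez=e^{-1}z^{-1}e^{-1}$. Multiplying on the left by $z$ and using $z^2=z^{-1}$ gives
\begin{equation}\label{flip}
z^{-1}ez=ze^{-1}z^{-1}e^{-1}.
\end{equation}
Write $L(z)=z^{-1}cz$ and $M(z)=z^{-1}bz$. Applying~\eqref{flip} at both $z$ and $za$, we obtain
\begin{align}
M(za)M(z)^{-1}&=z\,(ab^{-1}a^{-1}b)\,z^{-1} &&\text{if }z,zb,za,zab\in T,\label{M}\\
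L(z)^{-1}L(za)&=cz\,(cac^{-1}a^{-1})\,(cz)^{-1} &&\text{if }z,zc,za,zac\in T.\label{L}
\end{align}

Suppose that $z,za\in Z$, and set
\[ t=ab^{-1}a^{-1}b,\qquad \hat t=a(cb^{-1}c^{-1})a^{-1}(cbc^{-1}). \]
We compute $M(zac)M(zc)^{-1}$ in two ways. It equals $c^{-1}M(za)M(z)^{-1}c$, which is $c^{-1}ztz^{-1}c$ by~\eqref{M}. We may also apply~\eqref{M} with $zc$ in place of $z$ and $c^{-1}ac$ in place of $a$, because $zc,zcb,zac,zacb\in T$; this gives $z\hat tz^{-1}$. Comparing the two answers, we find that $L(z)^{-1}tL(z)=\hat t$. Since $L(zt)=t^{-1}L(z)t$, it follows that
\begin{equation}\label{const}
L(z)^{-1}L(zt)=\hat t^{-1}t,
\end{equation}
and the right-hand side does not depend on $z$.

Now let $y$ belong to the set in the statement. For $i=1,2$, apply~\eqref{const} with $z=yp_i$ and $a=p_i^{-1}p_i'$. The corresponding element $t_i$ satisfies
\[ p_it_i=p_i'b^{-1}(p_i')^{-1}p_ib=gb. \]
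Hence $L(yp_i)^{-1}L(ygb)$ is independent of $y$ for $i=1,2$, and therefore so is $L(yp_1)^{-1}L(yp_2)$. By~\eqref{L}, this last element equals $cyp_1\,s\,(cyp_1)^{-1}$, where $s=cac^{-1}a^{-1}$ with $a=p_1^{-1}p_2$. Thus $y(p_1sp_1^{-1})y^{-1}$ is independent of $y$, which confines $y$ to one coset of $C(p_1sp_1^{-1})$. Finally, $s\ne1$ by hypothesis.
\end{proof}

A non-trivial group is \emph{ICC} if each of its non-trivial elements has infinitely many conjugates, or equivalently, has a centraliser of infinite index. The heart of Theorem~\ref{main} is the following special case.

\begin{proposition}\label{icc}
If $G$ is ICC, then $d^*(T)=0$.
\end{proposition}

\begin{proof}
Suppose that $d^*(T)=\delta>0$. Choose intervals $I_N$ with $|I_N|\to\infty$ and $\nu_{I_N}(T)\to\delta$, and let $m=\lim_{N\to\U}\nu_{I_N}$. This is a finitely additive probability measure on $G$ with $m(T)=\delta$ and $\mu*m=m*\mu=m$.

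Fix $0<\eps<\delta^{16}/3$. By Lemma~\ref{small}, there is an interval $I$ such that $\nu=\nu_I$ gives measure at most $\eps$ to every coset of a subgroup of infinite index. Note that $m*\nu=m$. Let $q_0,q_1,r_0,r_1,w_1,w_2$ be independent random elements with law $\nu$, and let
\[ Y=\{y\in G: yq_ir_j\in T\text{ for all }i,j\in\{0,1\}\}. \]
For each fixed $y$, two applications of the Cauchy--Schwarz inequality show that $y\in Y$ with probability at least $(\E\,1_T(yq_0r_0))^4$. Integrating with respect to $m$, and using convexity and $m*\nu*\nu=m$, we get $\E\,m(Y)\ge\delta^4$. Hence
\begin{equation}\label{lower}
\E\,m(Y)^4\ge\delta^{16}.
\end{equation}

Now fix $q_0,q_1,r_0,r_1$, and put
\[ \rho=q_0r_0,\qquad b=r_0^{-1}r_1,\qquad c=\rho^{-1}q_1r_0. \]
Then $Y\rho$ is exactly the set $Z$ of Lemma~\ref{algebra}. For $w,g\in G$, define
\[ k(w)=w\rho b\rho^{-1}w^{-1}\quad\text{and}\quad a(g)=(g\rho)^{-1}k(w_1)^{-1}k(w_2)(g\rho). \]
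We claim that
\begin{equation}\label{claim}
m(Y)^4\le\E_{w_1,w_2}\,m\{g: a(g)\text{ commutes with }c\}.
\end{equation}

To prove this, we may assume that $m(Y)>0$. The function $h(v)=m(v^{-1}Y)$ is harmonic, and $\sigma=\sup h\ge m(Y)$. Let $0<\eta<\sigma/3$, and choose a finite set $W\subset G$ with $\nu(W)\ge1-\eta$. Let $u$ be the word obtained from Proposition~\ref{prefix} with error $\eta$, where $K$ consists of words representing $k(w)$ for $w\in W$. Let $y$ and $w$ be independent with laws $\nu_{I_N}$ and $\nu$ respectively, and consider
\[ \Pi_N=\E_y\int\Big(\E_w\,1_Y(uyw)\,1_Y\big(uyk(w)g\big)\Big)^2\,dm(g). \]

We first bound $\Pi_N$ from below. With probability at least $1-2\eta$, we have $h(uyk(w))\ge\sigma-\eta$. By the Cauchy--Schwarz inequality,
\[ \Pi_N^{1/2}\ge\E_{y,w}\,1_Y(uyw)\,h\big(uyk(w)\big)\ge(\sigma-\eta)\big(\E_{y,w}\,1_Y(uyw)-2\eta\big). \]
As $N\to\U$, the last expectation tends to $h(u)\ge\sigma-\eta$. Therefore
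\[ \lim_{N\to\U}\Pi_N\ge(\sigma-\eta)^2(\sigma-3\eta)^2. \]

To bound $\Pi_N$ from above, we expand the square and obtain
\[ \Pi_N=\E_{w_1,w_2}\int\nu_{I_N}\big\{y: uyw_i\in Y\text{ and }uyk(w_i)g\in Y\text{ for }i=1,2\big\}\,dm(g). \]
For fixed $w_1,w_2$ and $g$, apply Lemma~\ref{algebra} with $p_i'=w_i\rho$, and with $g\rho$ in place of $g$. Then $p_i=k(w_i)g\rho$ and $p_1^{-1}p_2=a(g)$, and the conditions on $y$ above say that $uyp_i',uyp_i\in Z$ for $i=1,2$. If $a(g)$ does not commute with $c$, these conditions confine $y$ to a coset of the centraliser of a non-trivial element. Since $G$ is ICC, Lemma~\ref{small} shows that the $\nu_{I_N}$-measure of such a coset tends to $0$, uniformly over all such cosets. Hence $\lim_{N\to\U}\Pi_N$ is at most the right-hand side of~\eqref{claim}. Letting $\eta\to0$ proves the claim.

It remains to average~\eqref{claim} over $q_0,q_1,r_0,r_1$. The point is that $a(g)$ does not depend on $q_1$. If $a(g)\ne1$, then $c$ commutes with $a(g)$ only when $q_1\in\rho\,C(a(g))\,r_0^{-1}$, which has probability at most $\eps$. On the other hand, $a(g)=1$ exactly when $w_2\in w_1C(\rho b\rho^{-1})$. This has probability at most $\eps$ when $b\neq1$, and the event $b=1$, namely $r_1=r_0$, also has probability at most $\eps$. Together with~\eqref{lower}, this gives $\delta^{16}\le3\eps$, contradicting the choice of $\eps$.
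\end{proof}

To deduce the theorem, we need one result from the literature: \emph{a finitely generated group that is not virtually nilpotent has an ICC quotient.} This is due to Duguid and McLain~\cite{dm,mclain}; see also~\cite{fv}.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $d^*(T)>0$. If $\pi$ is a homomorphism from $G$ onto a group $G'$, then $\pi(T)\subset T(G')$, so $T(G')$ has positive density with respect to $\pi_*\mu$. By Proposition~\ref{icc}, $G$ therefore has no ICC quotient, and so is virtually nilpotent.

Let $H$ be a torsion-free nilpotent normal subgroup of finite index in $G$, and let $Q=G/H$. Let $H=\gamma_1\supset\gamma_2\supset\cdots$ be the lower central series of $H$, and let $V_i=(\gamma_i/\gamma_{i+1})\otimes\mathbb{C}$. Commutation makes $V=\bigoplus_iV_i$ a finite-dimensional graded Lie algebra, and $V_1\ne0$ because $H$ is infinite. For $q=zH\in Q$, the map $v\mapsto z^{-1}vz$ induces a graded automorphism $A_q$ of $V$ that depends only on $q$. Call $q$ \emph{good} if $1+A_q+A_q^2=0$.

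We first show that the elements of $T$ outside the good cosets have density zero. Fix $i$, and let $Q_i$ be the set of those $q$ for which $1+A_q+A_q^2$ does not vanish on $V_i$. Let $T_i=\{z\in T:zH\in Q_i\}$, which is a conjugation-invariant set; we may assume that it is non-empty. The image of $\gamma_i$ is a lattice spanning $V_i$, so it is not covered by finitely many proper subspaces. We may thus choose $v\in\gamma_i$ such that $(1+A_q+A_q^2)v\ne0$ in $V_i$ for all $q\in Q_i$. If $z\in T_i$ and $\ell$ is a non-zero integer, then
\[ (zv^\ell)^3=(z^{-2}v^\ell z^2)(z^{-1}v^\ell z)v^\ell \]
has non-zero image in $V_i$, so $zv^\ell\notin T$. Since $uv^jy$ is conjugate to $yuv^j$, it follows that for any $u,y\in G$, at most one of the elements $uv^jy$ with $j\in\Z$ lies in $T_i$. Applying Lemma~\ref{small} with $W=\{v,v^2,\dots,v^r\}$ and letting $r\to\infty$, we get $d^*(T_i)=0$. Only finitely many of the $V_i$ are non-zero, so the assertion follows.

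Lemma~\ref{small}, applied with a transversal for $H$, shows that each coset of $H$ has density at most $1/|Q|$. Hence $d^*(T)\le\theta$, where $\theta$ is the proportion of $Q$ that is good. Let $d=\dim V_1$. The trace of $A_q$ on $V_1$ has real part $-d/2$ when $q$ is good, and real part at most $d$ in any case. The average of these traces over $Q$ is the dimension of the space of invariant vectors, so
\[ 0\le-\theta d/2+(1-\theta)d. \]
This gives $d^*(T)\le\theta\le2/3$.

Finally, since $d^*(T)>0$, some $q$ is good. Then $V=V'\oplus V''$, where $A_q$ acts on $V'$ and $V''$ as $\omega$ and $\omega^2$ respectively. As $A_q$ fixes no non-zero vector, we have
\[ [V',V'']=[[V',V'],V']=[[V'',V''],V'']=0. \]
The Jacobi identity now gives $[[V',V'],V'']=[[V'',V''],V']=0$ as well. Thus $[[V,V],V]=0$, so $V_i=0$ for all $i\ge3$, and $\gamma_3$ is finite. Since $H$ is torsion-free, $\gamma_3$ is trivial, and $H$ has class at most $2$.
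\end{proof}

\section{Conclusion}\label{sec-conc}

One might hope that satisfying $x^n=1$ with positive probability forces virtual nilpotence for some $n>3$ as well. This is false for every composite $n$. Write $n=pk$ with $p$ prime and $k\ge2$, let $\zeta$ be a primitive $p$th root of unity, and let $\Gamma=\Z[\zeta]\rtimes\langle\zeta\rangle$. Every element of $\Gamma\setminus\Z[\zeta]$ has order $p$, so every element of the wreath product $(\Z/k\Z)\wr\Gamma$ lying over such an element satisfies $x^n=1$. These elements have density $1-1/p$, but the wreath product has an infinite torsion subgroup and so is not virtually nilpotent.

For prime $n\ge5$, such a statement would imply that every finitely generated group of exponent $n$ is finite, which is false for large $n$ by the theorem of Novikov and Adian~\cite{na}. In view of~\cite{abgk} and Theorem~\ref{main}, the only exponents left undecided are therefore primes for which a positive answer would also solve the Burnside problem.

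Groups of exponent three satisfy the $2$-Engel law, which says that every element commutes with all its conjugates. We expect this law to behave in the same way.

\begin{conjecture}
Let $G$ be a finitely generated group, and let $x$ and $z$ be independent with law $\mu^{*n}$. If the probability that $z$ commutes with $x^{-1}zx$ does not tend to $0$ as $n\to\infty$, then $G$ is virtually nilpotent.
\end{conjecture}

Finally, one can ask whether Theorem~\ref{main} has an analogue for the uniform measure on balls in a Cayley graph, as considered in~\cite{amv}. Our argument depends on the fact that a prefix of a random word is independent of the rest of the word. This fails for a random geodesic, so the proof does not carry over.

\end{document}
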